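\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pr}[1]{\mathbb P^{#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\md}{\underline d}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf\large The theorems of Petri and Brill--Noether on reducible curves.}

Claude. Autonomous unpublished manuscript
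\end{center}

\noindent{\it Abstract.}
Let $X$ be a general nodal curve with a given dual graph. We determine the kernel of the Petri map of every line bundle on $X$ in two cases: the components of $X$ form a chain, with any genera and any number of nodes; or every component meets the others in at most five points. The number five is sharp. For curves with two components we prove a Brill--Noether theorem in every multidegree: the natural strata of the Picard scheme are smooth, their dimension is explicit, and their non-emptiness is decided by numerical inequalities. Applications to the smoothing of linear series and to the compactified Picard scheme follow.

\tableofcontents

\section{Introduction and preliminaries}

Special line bundles on a general smooth curve of genus $g$ are governed by two results. By the Brill--Noether theorem (\cite{GH}), those of degree $d$ with $r+1$ sections depend on $\rho=g-(r+1)(g-d+r)$ parameters. By the Gieseker--Petri theorem (\cite{Gie}), the multiplication map
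\begin{equation}\label{petri}
H^0(L)\otimes H^0(\omega\otimes L^{-1})\longrightarrow H^0(\omega)
\end{equation}
is always injective. Both fail on reducible curves, even on general ones, because a section may vanish on a whole component.

In \cite{Clin} Caporaso studied linear series on stable curves by means of the compactified Picard scheme, and found what remains there of the theorems of Riemann and Clifford. Here we take up the same question for the two deeper theorems above.

Most of what is known concerns either line bundles with one section (\cite{Ctheta}, \cite{CE}, \cite{Chr}) or binary curves, i.e.\ unions of two smooth rational curves. For a general binary curve and a balanced multidegree, the Brill--Noether dimension bound is due to Caporaso if $r\le 2$ (\cite{Cbin}) and to He for all $r$ (\cite{He}). The parallel problem for limit linear series was studied by Osserman (\cite{Oss}). He controlled the conditions imposed on each component, and he controlled the gluing conditions in cases where two components meet in at most three points, and on binary curves in low rank. The main difficulty is the gluing along many points.

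Our first result, Theorem~\ref{main}, extends the Gieseker--Petri theorem. View the source of (\ref{petri}) as a space of sections on $X\times X$. A tensor vanishing on $C\times C$ for every component $C$ of $X$ lies in the kernel for trivial reasons. We prove that, for $X$ general, {\it the kernel contains nothing else}, provided that the components of $X$ form a chain, or that each of them meets the others in at most five points. The first case includes all curves with two components. The second includes graphs with any number of cycles. Five cannot be replaced by six, because of Pascal's theorem on hexagons (Example~\ref{pascal}).

Next we treat a general curve with two components, of any genera, meeting in any number of points. We stratify its Picard scheme by the number of sections, and by the number of sections supported on either component. Theorem~\ref{BN} shows that the strata are smooth, computes their dimension, and says exactly which ones are non-empty. This gives $\dim W^r_{\md}(X)$ for every $r$ and every multidegree $\md$ (Corollary~\ref{dimW}).

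The last section contains applications. In Theorem~\ref{smooth} we show that, on a large class of general curves, the linear series which are nondegenerate on every component form a smooth family of dimension $\rho$ and extend to every smoothing. We do not know whether this holds for all dual graphs.

The proof of Theorem~\ref{main} starts from the infinitesimal argument of Arbarello and Cornalba (\cite{AC}). We then follow the order of a tensor at two points of each component, an idea of Eisenbud and Harris (\cite{EH83}; see also \cite{COP}). The principal new tool is Proposition~\ref{flags}, which controls the gluing along any number of points. The existence part of Theorem~\ref{BN} uses a positivity theorem of Nadeau and Tewari (\cite{NT}) and a regeneration argument modelled on \cite{EH86}.

\begin{nota}{\it Conventions.}
We work over $\C$. A curve $X$ is connected, projective and nodal, of arithmetic genus $g$. Its components may be singular. For a subcurve $Z$ we write $Z^c$ for the union of the other components, and $\delta_Z=\#(Z\cap Z^c)$. We call $X$ a {\it chain} if its components can be ordered $C_1,\dots,C_\gamma$ so that $C_i\cap C_j=\emptyset$ for $|i-j|\ge2$. Consecutive components may meet in any number of points.

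Curves with a given dual graph, weighted by the geometric genera, are parametrized by the moduli of their pointed normalizations. {\it General} refers to a dense open subset of this irreducible moduli stack, which may depend on the multidegree under consideration. So a stable curve is general if it is general in its stratum of $\ov M_g$. Connected subcurves of a general curve are general.

We write $\Pic^{\md}X$ for the variety of line bundles of multidegree $\md$ and total degree $d$. The locus where $h^0\ge r+1$ is $W^r_{\md}(X)$. The scheme of pairs $(L,V)$ with $V\subset H^0(L)$ of dimension $r+1$ is $G^r_{\md}(X)$.

$K=\bigcup_n\C((s^{1/n}))$ is the field of Puiseux series, $|\cdot|$ its absolute value and $\oo$ its valuation ring. A bar denotes reduction to $\C$.
\end{nota}

\subsection{Tensors vanishing along the diagonal}
Fix $\xi\in\C^*$, not a root of unity, and points $z_1,\dots,z_h\in\C^*$ in distinct cosets of $\xi^{\mathbb Z}$. Let
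$$\Gamma_h=\pr1/_{\{z_e=\xi z_e,\ e=1,\dots,h\}} .$$
The degree of a torsion-free sheaf $A$ of rank one on $\Gamma_h$ is $\chi(A)+h-1$.

\begin{lemma}\label{diag}
Let $A,B$ be torsion-free sheaves of rank one on $\Gamma_h$. Let $F\in H^0(A)\otimes H^0(B)$ be nonzero, and assume that $F$ vanishes to order at least $2$ along the diagonal of the smooth locus. Then
$$\mult_{(0,0)}F+\mult_{(\infty,\infty)}F\le \deg A+\deg B-2h.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of nodes where $A$ is not invertible. Then $A$ is the direct image of a line bundle of degree $\deg A-\#S$ on the normalization at $S$. Multiplying by $\prod_{e\in S}(z-z_e)$, we identify the sections of $A$ with polynomials $f$ of degree at most $\deg A$ satisfying relations $f(z_e)=\lambda_ef(\xi z_e)$, where $\lambda_e=0$ for $e\in S$. We treat $B$ in the same way, exchanging the two branches of each node. Then $F$ becomes a polynomial $F(z,w)$ of bidegree at most $(\deg A,\deg B)$, divisible by $(z-w)^2$, and there are constants $\lambda_e,\lambda'_e\in\C$ with
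\begin{equation}\label{glue}
F(z_e,w)=\lambda_eF(\xi z_e,w),\qquad F(z,\xi z_e)=\lambda'_eF(z,z_e).
\end{equation}

Suppose the inequality fails. Set $F_j(z)=F(z,\xi^jz)$, a section of $\mathcal O_{\pr1}(\deg A+\deg B)$. Its orders at $0$ and $\infty$ add up to more than $\deg A+\deg B-2h$. So $F_j=0$ as soon as $F_j$ has $2h$ zeros in $\C^*$.

By (\ref{glue}), $F$ and both its partial derivatives vanish at $(z_e,\xi z_e)$. Hence $F_1$ has a double zero at each $z_e$, and $F_1=0$. If $j\ge2$ and $F_{j-1}=0$, then (\ref{glue}) gives
$$F_j(z_e)=\lambda_eF_{j-1}(\xi z_e)=0,\qquad F_j(\xi^{1-j}z_e)=\lambda'_eF_{j-1}(\xi^{1-j}z_e)=0 .$$
These are $2h$ distinct zeros, so $F_j=0$. Thus $F$ vanishes on infinitely many lines, a contradiction.
\end{proof}

\subsection{Gluing along many points}
Let $p=(p_1,\dots,p_m)$ have distinct entries in $\C$ or in $K$. By evaluation at the $p_j$ we identify vectors of length $m$ with polynomials of degree less than $m$. The degree defines a complete flag $\Phi_p$. Let $\bb_p$ be the space of $m\times m$ matrices preserving $\Phi_p$. Let $\nn_p\subset\bb_p$ consist of the nilpotent ones, i.e.\ those which lower the degree. For a polynomial $F(z,w)$ set
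$$T_p(F)=\left(\frac{F(p_i,p_j)}{\prod_{l\ne j}(p_j-p_l)}\right)_{i,j}.$$

Two matrices $T,T'$ are {\it equivalent, with factor $\kappa$}, if $T'=\kappa\, tTt^{-1}$ with $\kappa\ne0$ and $t$ invertible and diagonal. A {\it cycle} of $T$ is a nonzero product $T_{i_1i_2}T_{i_2i_3}\cdots T_{i_li_1}$ with $l\ge1$. An equivalence multiplies it by $\kappa^l$. For $I\subset\{1,\dots,m\}$ we write $p_I=(p_j)_{j\in I}$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item $T_p$ maps the polynomials of total degree at most $m-1$ isomorphically onto $\bb_p$, and those of total degree at most $m-2$ onto $\nn_p$.
\item Every nonzero element of $\bb_p$ has a cycle.
\item If $T\in\bb_p$ is block triangular for an ordered partition of the indices, then its diagonal block with index set $I$ is equivalent to an element of $\bb_{p_I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map is injective. The matrix $T_p(z^aw^b)$ sends $z^n$ to a multiple of $z^a$, and this multiple is zero if $b+n<m-1$. This gives the two inclusions, and the dimensions agree.

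(ii) Let $\deg F\le m-1$ and suppose $T_p(F)$ has no cycle. After renumbering, $F(p_i,p_j)=0$ for all $j\le i$. Then $z-p_m$ divides $F$, and the quotient is zero by induction on $m$.

(iii) For some $J$, the block is the map induced by $T$ on the vectors vanishing on $J$, modulo those vanishing on $I\cup J$. The flag induced by $\Phi_p$ on this quotient is $\Phi_{p_I}$ multiplied by the values of $\prod_{j\in J}(z-p_j)$.
\end{proof}

Call a pair $(p,q)$ {\it bad} if some nonzero element of $\nn_p$ with zero diagonal is equivalent to an element of $\nn_q$. Call it {\it generic} if its $2m$ entries are algebraically independent over $\Q$.

\begin{lemma}\label{red}
Let $p,q\in\C^m$. Let $T,T'$ be matrices over $\oo$ with zero diagonal, equivalent over $K$ with factor $\kappa$. Assume $0\ne\ov T\in\bb_p$ and $0\neq\ov{T'}\in\bb_q$. Then $|\kappa|=1$. If moreover $\ov T\in\nn_p$, then $(p_I,q_I)$ is bad for some $I$.
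\end{lemma}

\begin{proof}
A cycle of $\ov T$ shows that $|\kappa|\le1$, and a cycle of $\ov{T'}$ shows that $|\kappa|\ge1$.

We have $T'_{ij}=\kappa t_iT_{ij}/t_j$. So $\ov T_{ij}=0$ if $|t_i|>|t_j|$, and $\ov{T'}_{ij}=0$ if $|t_i|<|t_j|$. Partition the indices according to the value of $|t_i|$. Both reductions are then block triangular, and their corresponding diagonal blocks are equivalent. Some diagonal block of $\ov T$ is nonzero, because $\ov T$ has a cycle. If $\ov T$ is nilpotent, so is this block, and we conclude by Lemma~\ref{basic}(iii).
\end{proof}

\begin{prop}\label{flags}
A generic pair is not bad.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Badness is a constructible condition defined over $\Q$. So it is enough to treat one generic pair with entries in $K$. Take
$$p_m=N=\eta s^{-m},\qquad q_m=s^{-1},$$
where $\eta$ and the entries of $p^\circ=(p_1,\dots,p_{m-1})$ and $q^\circ=(q_1,\dots,q_{m-1})$ are complex numbers, algebraically independent over $\Q$.

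Suppose that $(p,q)$ is bad. Then there are polynomials $F,E$ of degree at most $m-2$, with coefficients in $\oo$ and nonzero reductions, such that
$$T=N\,T_p(F)\quad\text{ and }\quad T'=q_m\,T_q(E)$$
are equivalent and have zero diagonal. In particular $F(z,z)=0$.

The upper left blocks of size $m-1$ of $T$ and $T'$ have entries in $\oo$. They reduce to $-T_{p^\circ}(\ov F)$ and $-T_{q^\circ}(\ov E)$, which are nonzero elements of $\bb_{p^\circ}$ and $\bb_{q^\circ}$. We apply Lemma~\ref{red} to these blocks and get two conclusions. First, by the induction hypothesis, $\ov F$ has degree exactly $m-2$. Second, the factor of the equivalence is a unit, so for all $j<m$
\begin{equation}\label{small}
|T_{jm}T_{mj}|=|T'_{jm}T'_{mj}|=|q_m|^{2-m}\,|E(q_j,q_m)E(q_m,q_j)|\le|q_m|^{m-2}<|N|.
\end{equation}

Let $F_0$ be the homogeneous part of $\ov F$ of degree $m-2$. It vanishes on the diagonal, so it contains at least two monomials. Therefore $F_0(\zeta,1)F_0(1,\zeta)$ vanishes at $\zeta=0$ to some order $e\le m-3$. This product is the reduction of
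$$H(\zeta)=N^{4-2m}F(N\zeta,N)F(N,N\zeta)\in\oo[\zeta].$$
The divided difference of $H$ at $p_1/N,\dots,p_{e+1}/N$ is
$$N^e\sum_{j\le e+1}\frac{H(p_j/N)}{\prod_{l\le e+1,\ l\ne j}(p_j-p_l)} .$$
It reduces to the coefficient of $\zeta^e$ in $\ov H$, so it is a unit. Hence $|H(p_j/N)|\ge|N|^{-e}$ for some $j<m$. For this $j$,
$$|T_{jm}T_{mj}|=|N|^{2-m}\,|F(p_j,N)F(N,p_j)|\ge|N|^{m-2-e}\ge|N|,$$
which contradicts (\ref{small}).
\end{proof}

\begin{cor}\label{cells}
Let $(p,q)\in\C^{2m}$ be generic. The orbit of $\Phi_q$ under the diagonal torus meets every Schubert cell, relative to $\Phi_p$, of codimension $c\le m-1$.
\end{cor}

\begin{proof}
The closure $Y$ of the orbit is the permutahedral variety, that is, the toric variety of dimension $m-1$ formed by the flags $V_\bullet$ with $\operatorname{diag}(q)V_i\subset V_{i+1}$. By \cite[Theorem 1.1]{NT}, its intersection number with every Schubert variety of codimension $m-1$ is positive. So $Y$ meets the closure of our cell, and the intersection has dimension at least $m-1-c$. It now suffices to prove that every torus orbit in $Y$ is transverse to every Schubert cell. Indeed, the smaller orbits and the smaller cells then contribute sets of dimension less than $m-1-c$.

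A point $\Phi\in Y$ is the reduction of $t\Phi_q$ for some $t\in(K^*)^m$. Renumber so that $|t_1|\ge\dots\ge|t_m|$, and partition the indices into blocks according to the value of $|t_j|$. The $l$-th of the vectors
$$\Big(t_l^{-1}t_j\prod_{i<l}(q_j-q_i)\Big)_{j},\qquad l=1,\dots,m,$$
has entries in $\oo$. Its reduction is supported on the block of $l$, and its first nonzero entry is in position $l$. So these reductions form a basis adapted to $\Phi$. Hence $\Phi$ refines the partial flag of coordinate subspaces given by the blocks, and on each block $I$ it induces a torus translate of $\Phi_{q_I}$.

A covector at $\Phi$ conormal to both the orbit and the cell is a matrix $T\in\nn_p$ with zero diagonal which preserves $\Phi$. Such a $T$ is block triangular. Its diagonal blocks vanish, by Lemma~\ref{basic}(iii) and Proposition~\ref{flags}. So $T$ has no cycle, and $T=0$.
\end{proof}

\section{Petri's theorem for nodal curves}

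\subsection{The Petri map}
Let $L\in\Pic X$ and $M=\omega_X\otimes L^{-1}$. We need a version of (\ref{petri}) which also takes account of the sections supported on subcurves. For a subcurve $Z\subseteq X$ let $L^Z=L_{|Z}(-Z\cap Z^c)$, a subsheaf of $L$. By duality $H^1(L^Z)^*=H^0(Z,M)$. Multiplication gives a map
$$\mu:\ \mathcal P(L):=\bigoplus_{Z\subseteq X}H^0(L^Z)\otimes H^0(Z,M)\longrightarrow H^0(\omega_X),$$
whose restriction to the summand $Z=X$ is (\ref{petri}).

For $\theta\in\mathcal P(L)$ and a component $C$, let
$$\theta_C\in H^0(C,L)\otimes H^0(C,M)$$
be the sum of the restrictions to $C\times C$ of the summands with $Z\supseteq C$. The restriction of $\theta_C$ to the diagonal is $\mu(\theta)_{|C}$. So $\mu(\theta)=0$ if all the $\theta_C$ vanish.

\begin{thm}[Petri]\label{main}
Fix a dual graph and a multidegree $\md$, and let $X$ be general. Let $L\in\Pic^{\md}X$ be any line bundle, and let $\theta\in\mathcal P(L)$ satisfy $\mu(\theta)=0$.
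\begin{enumerate}[(i)]
\item We have $\theta_C=0$ for every component $C$ with $\delta_C\le5$.
\item If $X$ is a chain, then $\theta_C=0$ for every component $C$.
\end{enumerate}
\end{thm}

Thus, if $X$ is a chain or if $\delta_C\le5$ for all $C$, the kernel of (\ref{petri}) is
$$\bigcap_C\big(V_C\otimes H^0(M)+H^0(L)\otimes W_C\big),$$
where $V_C\subset H^0(L)$ and $W_C\subset H^0(M)$ are the spaces of sections vanishing on $C$. For smooth $X$ this is Gieseker's theorem, which the proof does not use.

\begin{proof}
By Lemma~\ref{sard} below, every $\theta_C$ vanishes to order at least $2$ along the diagonal. Consider the curves carrying a pair $(L,\theta)$ which has this property and violates the statement at a given component. They form a constructible set. We assume that it contains a dense open set $\mathcal U$, and we reach a contradiction at a $K$-point of $\mathcal U$.

\smallskip\noindent{\bf Step 1.} {\it Choice of the curve.}

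Let $g_i$ be the arithmetic genus of the $i$-th component. The curve $\Gamma_{g_i}$ is a limit of general irreducible curves of arithmetic genus $g_i$ with any prescribed number of nodes. So we can choose families $\mathcal C_i$ over $\oo$, with special fibers $\Gamma_{g_i}$, whose generic fibers $C_i$ give a point of $\mathcal U$ when they are glued at general points. For (i), let $X$ be any such point of $\mathcal U$.

For (ii), choose formal coordinates $z_i^-$ and $z_i^+$ on $\mathcal C_i$ at the points $0$ and $\infty$ of the special fiber. Let $m_i$ be the number of nodes joining $C_i$ to $C_{i+1}$, with $m_0=m_\gamma=0$. For each $i$ we glue the points $z_i^+=sp_j$ of $C_i$ to the points $z^-_{i+1}=sq_j$ of $C_{i+1}$. Here $p,q\in\oo^{m_i}$ are lifts of a fixed generic pair $(\ov p,\ov q)$. Each point can be chosen in an infinite set, so the possible choices are Zariski dense. Hence we may assume that the resulting curve $X$ lies in $\mathcal U$.

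Let $(L,\theta)$ be a pair on $X$ as above, and write $\theta_i=\theta_{C_i}$. All our data are defined over a ring $\oo_n=\C[[s^{1/n}]]$ or its fraction field.

\smallskip\noindent{\bf Step 2.} {\it An inequality on each component.}

The fibers of $\mathcal C_i$ are integral, so its compactified Picard scheme is proper (\cite{AK}). Hence $L_{|C_i}$ and $M_{|C_i}$ extend to flat families $\mathcal A_i,\mathcal B_i$ of torsion-free sheaves of rank one. Their degrees add up to $2g_i-2+\delta_{C_i}$.

Suppose $\theta_i\ne0$. Let $F_i$ be a scalar multiple of $\theta_i$ which is a primitive element of the free module $H^0(\mathcal A_i)\otimes H^0(\mathcal B_i)$. Its reduction is a nonzero tensor on $\Gamma_{g_i}$, vanishing doubly along the diagonal. Call $\nu_i^-$ and $\nu_i^+$ its multiplicities at $(0,0)$ and $(\infty,\infty)$. By Lemma~\ref{diag},
\begin{equation}\label{vertex}
\nu_i^-+\nu_i^+\le\delta_{C_i}-2 .
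\end{equation}
Both multiplicities are at least $2$, so $\delta_{C_i}\ge6$. This proves (i).

\smallskip\noindent{\bf Step 3.} {\it Passing from one component to the next.}

Let $X$ be a chain, $G=C_i\cap C_{i+1}$ and $m=m_i$. A tensor $\sigma\otimes\tau\in H^0(C_i,L)\otimes H^0(C_i,M)$ defines an endomorphism of $H^0(G,L)$, namely
$$\phi\mapsto\sigma_{|G}\sum_{x\in G}\Res_x(\tau\phi).$$
Let $T$ be the endomorphism defined by $\theta_i$. Its matrix has zero diagonal. The endomorphism defined in the same way by $\theta_{i+1}$ is $-T$. Indeed, the residues on the two branches of a node are opposite, and if $Z$ contains just one of $C_i,C_{i+1}$ then the sections of $L^Z$ vanish on $G$.

We claim the following.
\begin{equation}\label{claim}
\parbox{0.85\textwidth}{\it If $\theta_i\ne0$ and $\nu_i^+\le m-1$, then $T$ is equivalent to a matrix over $\oo$ whose reduction is a nonzero element of $\bb_{\ov p}$. If $\nu_i^+\le m-2$, this reduction lies in $\nn_{\ov p}$.}
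\end{equation}
Write $z=z_i^+$. The sheaves $\mathcal A_i$ and $\mathcal B_i$ are free over $\oo_n[[z]]$. On the generic fiber, the product of their generators generates $\omega_{C_i}(G)$. Changing one generator by a unit, we may take this product to be a scalar multiple of $dz/\prod_j(z-sp_j)$. Then $F_i$ is a power series in $\oo_n[[z,w]]$, and the matrix of $T$ is a scalar multiple of $T_p\big(F_i(sz,sw)\big)$.

Divide $F_i(sz,sw)$ by a coefficient of largest absolute value. Since $F_i$ has a unit coefficient in degree $\nu_i^+$, the result reduces to a nonzero polynomial of degree at most $\nu^+_i$. So (\ref{claim}) follows from Lemma~\ref{basic}(i). The same statement holds for $\theta_{i+1}$, $\nu_{i+1}^-$ and $\ov q$.

We draw two consequences.
\begin{enumerate}[(a)]
\item If $\theta_i=0$ and $\theta_{i+1}\ne0$, then $\nu^-_{i+1}\ge m_i$. This holds because $T=0$.
\item If $\theta_i\ne0$ and $\nu_i^+\le m_i-2$, then $\theta_{i+1}\ne0$ and $\nu^-_{i+1}\ge m_i$. Indeed $T\ne0$, so $\theta_{i+1}\neq0$. If we had $\nu^-_{i+1}\le m_i-1$, then (\ref{claim}) and Lemma~\ref{red} would produce a bad pair $(\ov p_I,\ov q_I)$, against Proposition~\ref{flags}.
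\end{enumerate}

\smallskip\noindent{\bf Step 4.} {\it Conclusion.}

Let $i$ be the first index with $\theta_i\ne0$. Then $\nu_i^-\ge m_{i-1}$, by (a) if $i>1$ and trivially if $i=1$. As $\delta_{C_i}=m_{i-1}+m_i$, inequality (\ref{vertex}) gives $\nu_i^+\le m_i-2$. By (b) the same argument applies to $C_{i+1}$, and so on along the chain. At the last component we get $\nu_\gamma^+\le-2$, which is absurd.
\end{proof}

The lemma used above adapts the argument of \cite{AC}. It holds for every dual graph.

\begin{lemma}\label{sard}
Let $X$ be general, $L\in\Pic^{\md}X$ and $\theta\in\ker\mu$. Then every $\theta_C$ vanishes to order at least $2$ along the diagonal of the smooth locus of $C$.
\end{lemma}

\begin{proof}
Take a family of curves with the given dual graph, over a variety $S$ which is smooth over the moduli stack. We may assume that its relative Picard scheme of multidegree $\md$ carries a Poincar\'e bundle. Divide this scheme into finitely many smooth locally closed subvarieties on which all the functions $h^0(L^Z)$ are constant. By generic smoothness, after shrinking $S$ these subvarieties are smooth over $S$. By Grauert's theorem, all sections of all the $L^Z$ extend along them. Thus every locally trivial first-order deformation of $X$ carries a deformation of $L$ to which all these sections extend.

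Let $x\in C$ be a smooth point of $X$ with local coordinate $z$. Let $D\ni x$ be a finite set of smooth points meeting every component, so that $X\smallsetminus D$ is affine. Deform $X$ by regluing a disc around $x$ with the vector field $z^{-1}\partial_z$. In local trivializations, the deformation of $L$ is glued by operators $1+\eps\partial_y$, for $y\in D$. Here $\partial_y$ is multiplication by a Laurent series $f_y$ if $y\ne x$, and $\partial_x=z^{-1}\partial_z+f_x$.

If $\sigma\in H^0(L^Z)$ extends, the $\partial_y\sigma$ have the polar parts of a section of $L^Z$ on $Z\smallsetminus D$. By the residue theorem, $\sum_{y\in D\cap Z}\Res_y(\tau\,\partial_y\sigma)=0$ for all $\tau\in H^0(Z,M)$. Summing over the terms of $\theta$ we get
\begin{equation}\label{res}
\sum_{y\in D}\Res_y\big(f_y\,\mu(\theta)\big)+\frac{\partial\theta_C}{\partial z}(x,x)=0,
\end{equation}
where the derivative is taken in the first variable. Since $\mu(\theta)=0$ and $x$ is arbitrary, the lemma follows.
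\end{proof}

\begin{remark}\label{tang}
If only $L$ is deformed, (\ref{res}) holds without its last term. So a vector of $H^1(\mathcal O_X)=T_L\Pic X$ along which all sections of all the $L^Z$ extend annihilates the image of $\mu$.
\end{remark}

\subsection{Counterexamples}

\begin{example}\label{pascal}
{\it Failure of Theorem~\ref{main}(i) for $\delta_C=6$.}
Take six general points $P_1,\dots,P_6$ on a smooth conic $C$. By Pascal's theorem, the opposite sides of the hexagon $P_1\cdots P_6$ meet in three points $Q_1,Q_2,Q_3$ lying on a seventh line. Each of the nine points $P_i,Q_j$ lies on three of these eight curves. Take the disjoint union of the eight curves, and for each of the nine points attach a $\pr1$ through its three copies.

The resulting stable curve $X$ has $17$ components, $27$ nodes and genus $11$. All components other than $C$ are rational with three nodes, so $X$ is general. It has a map $f:X\to\pr2$ of degree $9$. Let $L=f^*\mathcal O(1)$ and $V=f^*H^0(\mathcal O(1))$.

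We have $\chi(f^*T_{\pr2})=7$ and $h^0(f^*T_{\pr2})\ge\dim PGL_3=8$. So there is a nonzero section $\theta$ of $f^*\Omega_{\pr2}\otimes\omega_X$. By the Euler sequence, $\theta$ is an element of $V\otimes H^0(M)$ with $\mu(\theta)=0$. We show that $\theta_C\ne0$.

If $\theta_C=0$, the section $\theta$ vanishes on $C$, since $V$ injects into $H^0(C,L)$. On each line our bundle is $\mathcal O\oplus\mathcal O(-1)$. So the residues of $\theta$ at the three nodes of a line are conormal to that line, and if one of them is zero then $\theta$ vanishes on the line. On each contracted component the three residues add up to zero. The two sides through $P_i$ are distinct, so $\theta$ vanishes on all six sides. It then vanishes on the seventh line, and finally on all of $X$. This is a contradiction.
\end{example}

\begin{example}
{\it Failure of smoothness when $\delta_C=3$ for all $C$.}
The same construction applies to any connected configuration of distinct points spanning $\pr2$, with prescribed collinear triples (compare \cite{Car}). Take three copies of $\pr1$, of degree $1$, for each triple. Join the branches over each point by a trivalent tree of rational curves of degree $0$. The curve $X$ so obtained has no moduli, and an open subset of $G^2_{\md}(X)$ is the scheme of realizations of the configuration modulo $PGL_3$. By Mn\"ev's theorem (\cite[Section 3]{Vak}), every singularity defined over $\mathbb Z$ occurs in this way, up to smooth factors. So the trivial relations in the kernel of (\ref{petri}) can already produce arbitrary singularities.
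\end{example}

\section{The Brill--Noether theorem for curves with two components}

\subsection{The strata and their dimension}
Let $X=C_1\cup C_2$ with $C_i$ smooth of genus $g_i$. Let $G=C_1\cap C_2$ consist of $\delta\ge1$ points, so that $g=g_1+g_2+\delta-1$. Fix any multidegree $\md=(d_1,d_2)$ and set
$$\chi_i=\chi(L^{C_i})=d_i-\delta-g_i+1,\qquad\chi=\chi(L)=\chi_1+\chi_2+\delta .$$
The {\it type} of $L\in\Pic^{\md}X$ is the triple $(a_1,a_2,k)$, where $a_i=h^0(C_i,L(-G))$ and $k$ is the rank of the restriction $H^0(X,L)\to H^0(G,L)$. For any triple we write
$$a=a_1+a_2+k,\qquad b_i=a_i-\chi_i,\qquad b=a-\chi,\qquad c=a_1b_1+a_2b_2+kb .$$
If $L$ has this type, then $a=h^0(L)$, $b=h^1(L)$ and $b_i=h^0(C_i,M)$. Line bundles of a given type form a locally closed subset $\Sigma(a_1,a_2,k)\subset\Pic^{\md}X$, which we take with its reduced structure.

A triple is {\it admissible} if $a_1,a_2,b_1,b_2,b\ge0$, if $0\le k\le\delta$, and if
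\begin{equation}\label{adm}
a_ib_i+k\max\{0,\,b_i+k-\delta\}\le g_i\quad(i=1,2),\qquad\quad c\le g .
\end{equation}

\begin{thm}[Brill--Noether]\label{BN}
Let $X=C_1\cup C_2$ be general. Then $\Sigma(a_1,a_2,k)$ is non-empty if and only if $(a_1,a_2,k)$ is admissible. In that case it is smooth of pure dimension
$$g-a_1b_1-a_2b_2-kb .$$
\end{thm}

We shall use the pointed Brill--Noether theorem (\cite[Theorem 4.5]{EH86}, \cite[Proposition 1.2]{EH87}).

\begin{fact}\label{EH}
Let $(C,x)$ be a general smooth pointed curve of genus $h$, and let $0\le\alpha_1<\dots<\alpha_n$. Consider the linear series $(A,V)$ on $C$ of a given degree, with $\dim V=n$, whose vanishing sequence at $x$ is at least $(\alpha_l)$. Set $\gamma_l=\alpha_l-l+1+n-\chi(A)$. Such series exist if and only if $\sum\max\{0,\gamma_l\}\le h$, and then they form a variety of pure dimension $h-\sum\gamma_l$. In particular, those with vanishing sequence exactly $(\alpha_l)$ form a dense open subset.
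\end{fact}

\begin{proof}[Proof of Theorem~\ref{BN}]
Write $\Sigma=\Sigma(a_1,a_2,k)$.

\smallskip\noindent{\bf Step 1.} {\it The tangent spaces of $\Sigma$ have dimension at most $g-c$.}

Let $L\in\Sigma$ and $V_i=H^0(L^{C_i})$. Choose a complement $V_0$ to $V_1\oplus V_2$ in $H^0(L)$. The subspace
$$V_1\otimes H^0(C_1,M)\ \oplus\ V_2\otimes H^0(C_2,M)\ \oplus\ V_0\otimes H^0(X,M)\ \subset\ \mathcal P(L)$$
has dimension $c$. The map $\theta\mapsto(\theta_{C_1},\theta_{C_2})$ is injective on it, because $V_i\oplus V_0$ injects into $H^0(C_i,L)$. By Theorem~\ref{main}(ii), $\mu$ has rank at least $c$. We conclude by Remark~\ref{tang}.

\smallskip\noindent{\bf Step 2.} {\it $\Sigma$ has dimension at least $g-c$ at every point.}

Let $\mathcal F$ parametrize the following data: a line bundle $L\in\Pic^{\md}X$; for $i=1,2$, an ordered set of $a_i$ independent sections of $L^{C_i}$; an ordered set of $k$ sections of $L$ whose restrictions to $G$ are independent. The cohomology of each of these three sheaves is computed on $\Pic^{\md}X$ by a map of vector bundles. Hence every component of $\mathcal F$ has dimension at least
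\begin{equation}\label{e}
e:=g+a_1\chi_1+a_2\chi_2+k\chi=g-c+a_1^2+a_2^2+ka .
\end{equation}
By semicontinuity, the part of $\mathcal F$ lying over $\Sigma$ is open. It maps onto $\Sigma$ with fibers of dimension $a_1^2+a_2^2+ka$. This proves Step 2. So $\Sigma$ is either empty or smooth of pure dimension $g-c$.

\smallskip\noindent{\bf Step 3.} {\it If $\Sigma\ne\emptyset$, the triple is admissible.}

Only the first inequality in (\ref{adm}) remains to be proved. The curve $C_i$ has a linear series of degree $d_i$ with $a_i+k$ independent sections, $a_i$ of which vanish on $G$. This is a closed condition on the divisor $G$, which is general. So it also holds for the divisor $\delta x$, with $x$ general. We apply Fact~\ref{EH} to the sequence $(0,\dots,k-1,\delta,\dots,\delta+a_i-1)$. Here $\gamma_l=b_i+k-\delta$ for $l\le k$ and $\gamma_l=b_i$ for $l>k$, which gives the inequality.

\smallskip\noindent{\bf Step 4.} {\it If the triple is admissible, $\Sigma\ne\emptyset$.}

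By Lemma~\ref{exist} below, $\mathcal F\neq\emptyset$. A line bundle in the image of $\mathcal F$ has type $(a_1',a_2',k')$ with $a_i'\ge a_i$ and $k'\ge k$. By Step 1, the part of $\mathcal F$ lying over that type has dimension at most
$$g-c'+a_1a_1'+a_2a_2'+ka'=e-(a_1'-a_1)b_1'-(a_2'-a_2)b_2'-(k'-k)b' .$$
As $b_1,b_2,b\ge0$, we have $b_i'>0$ if $a_i'>a_i$, and $b'>0$ if $k'>k$. So this number is less than $e$ unless the two types coincide. By (\ref{e}), $\mathcal F$ has points over $\Sigma$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{exist}
If $(a_1,a_2,k)$ is admissible and $X$ is general, then $\mathcal F\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose $k=0$. As $a_ib_i\le g_i$, there are line bundles $L_i$ of degree $d_i$ on $C_i$ with $h^0(L_i(-G))\ge a_i$, and any gluing of them will do.

From now on $k\ge1$. We let the points of $G$ come together on both components, solve the limit problem, and deform the solution.

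\smallskip\noindent{\bf Step 1.} {\it Numerical choices.}

Set $h_i=b_i+k-\delta$ and $\rho_i=g_i-a_ib_i-kh_i$. By (\ref{adm}) we have $\rho_i\ge0$ and
\begin{equation}\label{rho}
\rho_1+\rho_2+\delta-1-k(\delta-k)=g-c\ge0 .
\end{equation}
So there are integers $0\le n_i\le\rho_i$ with $0\le k(\delta-k)-n_1-n_2\le\delta-1$. For $l=1,\dots,k$ put
$$\alpha_l=l-1+\Big\lfloor\frac{n_1+l-1}{k}\Big\rfloor,\qquad\beta_l=k-l+\Big\lfloor\frac{n_2+k-l}{k}\Big\rfloor .$$
The $\alpha_l$ strictly increase, the $\beta_l$ strictly decrease, $\alpha_l+\beta_l\le\delta-1$, and
\begin{equation}\label{sum}
\sum_l(\delta-1-\alpha_l-\beta_l)=k(\delta-k)-n_1-n_2\le\delta-1 .
\end{equation}

Let $(C_i,x_i)$ be general. We apply Fact~\ref{EH} on $C_1$, in degree $d_1$, to the sequence
\begin{equation}\label{seq}
(\alpha_1,\dots,\alpha_k,\delta,\dots,\delta+a_1-1).
\end{equation}
The numbers $\gamma_1,\dots,\gamma_k$ differ by at most one, and their sum is $n_1+kh_1$. The remaining $\gamma_l$ equal $b_1$. So
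$$\sum\max\{0,\gamma_l\}=a_1b_1+\max\{0,n_1+kh_1\}\le g_1 .$$
Hence series with vanishing sequence exactly (\ref{seq}) exist, and they form a variety of dimension $\rho_1-n_1$. The same holds on $C_2$, with the $\beta_l$ in place of the $\alpha_l$ and dimension $\rho_2-n_2$.

\smallskip\noindent{\bf Step 2.} {\it The limit gluing.}

Fix a generic pair $(p,q)\in\C^{2\delta}$. Let $\mathcal T$ parametrize the tuples $(t,u_1,\dots,u_k,v_1,\dots,v_k)$, where $t\in(\C^*)^\delta$, the $u_l$ and $v_l$ are polynomials of degree exactly $\alpha_l$ and $\beta_l$, and
\begin{equation}\label{T}
u_l(p_j)=t_jv_l(q_j)\quad\text{ for all }j,l .
\end{equation}

Let $w$ be the permutation of $\{0,\dots,\delta-1\}$ which sends $\alpha_l$ to $\beta_l$ and is decreasing on the remaining elements. Among these remaining elements, $\alpha_l-l+1$ precede $\alpha_l$, and $\delta-\beta_l-l$ have value greater than $\beta_l$. So the number of pairs $i<j$ with $w(i)<w(j)$ is the sum (\ref{sum}). This number is the codimension of the Schubert cell of flags in position $w$ relative to $\Phi_p$. By Corollary~\ref{cells} the cell contains some $t\Phi_q$. A basis adapted to both flags gives a point of $\mathcal T$.

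We check that the differentials of the equations (\ref{T}) are independent. A relation among them consists of linear forms $y_1,\dots,y_k$ on $\C^\delta$ with three properties. The form $y_l$ kills the values at $p$ of the polynomials of degree at most $\alpha_l$. It kills $t$ times the values at $q$ of the polynomials of degree at most $\beta_l$. The matrix $T=\sum u_l\otimes y_l$ has zero diagonal.

The first two properties give $T\in\nn_p$ and $t^{-1}Tt\in\nn_q$. So $T=0$ by Proposition~\ref{flags}. As the $u_l$ are independent, all the $y_l$ vanish. Therefore
\begin{equation}\label{dimT}
\dim\mathcal T=\delta+\sum_l(\alpha_l+\beta_l+2-\delta)=\delta+k-k(\delta-k)+n_1+n_2 .
\end{equation}

\smallskip\noindent{\bf Step 3.} {\it Deformation.}

Choose a local coordinate $z$ at each $x_i$. For small $\eps\ne0$, let $X_\eps$ be obtained by gluing the points $\eps p_j\in C_1$ to the points $\eps q_j\in C_2$. Fix a series on each $C_i$ as in Step 1. We let $L_i$ vary in a small neighborhood of its line bundle, over which we trivialize a Poincar\'e bundle near $x_i$. For a local section $\sigma$ of $L_1$, let $\sum_{n<\delta}R_n(\sigma)z^n$ be its remainder under Weierstrass division by $\prod_j(z-\eps p_j)$.

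We define an analytic space $\mathcal Z$. The unknowns are $\eps$, a point $t\in(\C^*)^\delta$, and data on each component. On $C_1$ the data are the line bundle $L_1$, sections $\tau_1,\dots,\tau_{a_1},\sigma_1,\dots,\sigma_k$ of $L_1$, and numbers $u_{l,n}$ for $0\le n\le\alpha_l$. They are subject to the equations
$$R_n(\tau_j)=0\quad(n<\delta),\qquad\qquad R_n(\sigma_l)=\eps^{\alpha_l-n}u_{l,n}\quad(n\le\alpha_l).$$
We set
$$u_l(z)=\sum_{n\le\alpha_l}u_{l,n}z^n+\sum_{\alpha_l<n<\delta}\eps^{n-\alpha_l}R_n(\sigma_l)z^n,$$
so that $\sigma_l(\eps p_j)=\eps^{\alpha_l}u_l(p_j)$. On $C_2$ we take the analogous data, using $q$ and $\beta_l$. We call its sections $\tau_j',\sigma'_l$ and its polynomials $v_l$. Finally we impose the equations (\ref{T}).

A section of $L_i$ is a vector in the kernel of a map of vector bundles whose ranks differ by $\chi(L_i)=\chi_i+\delta$. Counting unknowns and equations, every component of $\mathcal Z$ has dimension at least
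$$1+\delta+g_1+g_2+\sum_i(a_i+k)(\chi_i+\delta)-a\delta=e+2 .$$

Consider the fiber $\eps=0$. There the equations say that $\tau_j$ vanishes at $x_1$ to order at least $\delta$, and that $\sigma_l=u_{l,\alpha_l}z^{\alpha_l}+\text{higher terms}$. They say the same on $C_2$, and they include (\ref{T}), with $\deg u_l\le\alpha_l$ and $\deg v_l\le\beta_l$. So Steps 1 and 2 give a point of this fiber.

A nearby point of the fiber consists of a point of $\mathcal T$, a series on each $C_i$ as in Step 1, and adapted bases of these series in which the leading coefficients of the $\sigma_l$ and $\sigma_l'$ are prescribed. The basis on $C_i$ depends on $a_i^2+ka_i+\binom k2$ parameters. By (\ref{dimT}), (\ref{rho}) and (\ref{e}), the local dimension of the fiber is
$$\dim\mathcal T+\sum_i\Big(\rho_i-n_i+a_i^2+ka_i+\binom k2\Big)=e+1 .$$
So the function $\eps$ is not constant on $\mathcal Z$ near our point. It therefore takes all small values there.

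At a nearby point with $\eps\ne0$, glue $L_1$ and $L_2$ by means of $t$ to a line bundle $L$ on $X_\eps$. The $\tau_j$ and $\tau_j'$ are independent sections of $L^{C_1}$ and $L^{C_2}$. The pairs $(\eps^{-\alpha_l}\sigma_l,\eps^{-\beta_l}\sigma_l')$ are sections of $L$. Their restrictions to $G$ are the vectors $(u_l(p_j))_j$, which are independent because they are so at $\eps=0$. Hence $\mathcal F\ne\emptyset$ for $X_\eps$.

No hypersurface of $C_1^\delta\times C_2^\delta$ contains the arcs $(\eps p,\eps q)$ for all generic $(p,q)$. So the constructible set of curves with $\mathcal F\ne\emptyset$ is dense, and it contains the general curve.
\end{proof}

\section{Applications}

\subsection{Smoothing of linear series}
A linear series on a reducible curve need not be a limit of linear series on smooth curves; the weakly hyperelliptic curves of \cite{Clin} give many examples. We call $(L,V)$ {\it nondegenerate} if no nonzero section in $V$ vanishes on a component of $X$.

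\begin{thm}\label{smooth}
Let $X$ be general. Assume that every connected subcurve $Z\subseteq X$ is either a chain, or has a component meeting the rest of $Z$ in at most five points. Let $(L,V)\in G^r_{\md}(X)$ be nondegenerate.
\begin{enumerate}[(i)]
\item The map $V\otimes H^0(\omega_X\otimes L^{-1})\to H^0(\omega_X)$ is injective.
\item $G^r_{\md}(X)$ is smooth of dimension $\rho=g-(r+1)(g-d+r)$ at $(L,V)$. In particular $\rho\ge0$.
\item $(L,V)$ extends to every deformation of $X$ over $\C[[s]]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma_0,\dots,\sigma_r$ be a basis of $V$, and let $\sum\sigma_l\otimes\tau_l$ be a nonzero element of the kernel. Consider the union of the components on which some $\tau_l$ is nonzero, and let $Z$ be a connected component of it. The $\tau_l$ vanish on $Z\cap Z^c$, so they restrict to sections of $\omega_Z\otimes L^{-1}$. We obtain an element $\theta$ of the kernel of the Petri map of $L_{|Z}$. By nondegeneracy, $\theta_C\ne0$ for every component $C\subseteq Z$. This contradicts Theorem~\ref{main} for the general curve $Z$, and proves (i).

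Given a deformation of $X$, the relative $G^r_{\md}$ is the zero scheme of a section of a vector bundle on a Grassmann bundle over the relative Picard scheme. The ambient space is smooth over the base, and the expected relative dimension is $\rho$. On the special fiber, the cokernel of the differential of this section at $(L,V)$ is dual to the kernel in (i). So the zero scheme is smooth over the base at $(L,V)$, of relative dimension $\rho$. This gives (ii) and (iii).
\end{proof}

\begin{remark}
The hypothesis holds for chains and for curves of compact type. By Euler's formula, it holds whenever the dual graph is planar and no two components meet more than once. A subcurve violating it has $\gamma\ge3$ components and at least $3\gamma$ nodes, hence genus at least $7$. So the hypothesis also holds on every stratum of $\ov M_g$ of codimension at most $8$, and on all strata if $g\le6$.
\end{remark}

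\subsection{Brill--Noether loci in the compactified Picard scheme}
The next statement follows at once from Theorem~\ref{BN}.

\begin{cor}\label{dimW}
Let $X$ be a general curve with two smooth components. For every $\md$ and $r$,
$$\dim W^r_{\md}(X)=g-\min\{a_1b_1+a_2b_2+kb\},$$
where the minimum is over the admissible triples with $a_1+a_2+k\ge r+1$. The locus is empty exactly when there is no such triple.
\end{cor}

Suppose that $X$ is stable. The compactified Picard scheme $\ov{P^d_X}$ of \cite{C94} is a finite disjoint union of pieces of the form $\Pic^{\underline e}X_S$, where $X_S$ is the normalization of $X$ at a set $S$ of nodes. The corresponding balanced line bundles have degree $1$ on the exceptional components inserted at $S$, so their $h^0$ is computed on $X_S$. Each $X_S$ is a general curve with two components, or a disjoint union of two general smooth curves. Hence Corollary~\ref{dimW} and the classical theorem determine the dimension of every Brill--Noether locus of $\ov{P^d_X}$, boundary included.

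\begin{example}
{\it Binary curves.} Let $g_1=g_2=0$ and $-1\le d_i\le g$. Every linear series of multidegree $\md$ is then nondegenerate. So the whole of $G^r_{\md}(X)$ is smooth of dimension $\rho$, by Theorem~\ref{smooth}. If $g-d+r\ge0$, it is non-empty if and only if $\rho\ge0$ and $d_1,d_2\ge r$, by Theorem~\ref{BN}. The dimension statement here is that of \cite{Cbin} and \cite{He}.
\end{example}

\begin{example}
{\it Excess dimension in a balanced multidegree.} Let $g_1=g_2=6$, $\delta=2$ and $\md=(6,6)$. Then $g=13$ and $\chi_1=\chi_2=-1$. For $r=3$ we have $\rho=-3$. The admissible triples with $a\ge4$ are $(2,2,0)$ and $(1,1,2)$, and both have $c=12$. So $W^3_{\md}(X)$ has dimension $1$ for the general such $X$, although a general smooth curve of genus $13$ has no $g^3_{12}$.
\end{example}

\end{document}
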